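# The hot Higgs potential of the SMEFT at order $g^6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the three-loop Higgs mass parameter and the two-loop quartic coupling of the dimensionally reduced SMEFT, to first order in the coefficients of $\mathcal O_\phi$, $\mathcal O_{t\phi}$, $\mathcal O_{\phi G}$ and $\mathcal O_{\phi\Box}$. This raises the matching from $O(g^4)$ to $O(g^6)$ for the four operators used in the existing analysis of the phase structure. The results are analytic. For the first three operators we keep all gauge couplings, the top Yukawa coupling, the quartic coupling and the Higgs mass. For $\mathcal O_{\phi\Box}$ we neglect the electroweak gauge couplings. We also correct two gluonic coefficients at $O(g^4)$. At a representative point, the new terms increase the thermal effect of $\mathcal O_{t\phi}$ on the quartic coupling by 8% and cancel a scale dependence of ±17%.

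## I. Introduction

At high temperature $T$, the equilibrium physics of a weakly coupled gauge theory is described by a three-dimensional (3D) theory of its static bosonic modes [1]. For the Standard Model (SM), matching at $O(g^4)$ [2] and lattice simulations [3] show that the electroweak transition is a crossover. A first-order transition requires a smaller 3D quartic coupling.

Dimension-six operators can supply this reduction [4,5]. Chala, Fiore and Gil [5] matched the full dimension-six SMEFT at $O(g^4)$, with one-loop quartic couplings and two-loop masses. They studied the phase diagram with $\mathcal O_\phi$, $\mathcal O_{t\phi}$, $\mathcal O_{\phi G}$ and $\mathcal O_{\phi\Box}$, and found an important role for $\mathcal O_{t\phi}$. These thermal effects first appear at $O(g^4)$, so their scale dependence is uncompensated at that order.

Several parts of the next order are known. The one-loop $O(g^6)$ terms were obtained in Ref. [6] and have been automated [7], and the two-loop 3D running was studied in Ref. [8]. Three-loop masses exist for an ungauged model with a sextic interaction [9], for the Abelian Higgs model [10] and for the SM [11]. The last of these papers announces SMEFT thermal masses and two-loop quartic matching as work in progress. We know of no published result for them.

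Here we compute both quantities for the Higgs field and the four operators above. A dimension-six correction to the squared mass scales as $T^4$, like the free energy, and we show that it reduces to the free-energy sum-integrals of Arnold and Zhai [12]. The main results are Eqs. (22)–(24).

## II. Calculation

We follow the conventions of Ref. [5], absorb $1/\Lambda^2$ into the Wilson coefficients, and work to first order in them. With $S=|\phi|^2$, the SM potential is $m^2S+\lambda S^2$. The only Yukawa coupling kept is that of the top, $y$, chosen real. The Euclidean perturbation is

$$
\delta\mathcal L=-c_\phi S^3-c_tS(\bar q\tilde\phi t+{\rm h.c.})-c_GS\,G^A_{\mu\nu}G^A_{\mu\nu}-c_\Box(\partial_\mu S)^2, \tag{1}
$$

where $c_t={\rm Re}\,c_{t\phi}$, $c_G=c_{\phi G}$ and $c_\Box=c_{\phi\Box}$. In units of $T$ we count $m^2\sim\lambda\sim y^2\sim c_G\sim c_\Box\sim g^2$, $c_t\sim g^3$ and $c_\phi\sim g^4$. **Every term proportional to $c_\Box$ is evaluated at $g=g'=0$.**

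The coupling-weighted Casimirs of the Higgs and of the two top multiplets are

$$
C=\tfrac14(3g^2+g'^2),\qquad C_f=C_q+C_t=\tfrac83g_s^2+\tfrac34g^2+\tfrac{17}{36}g'^2 . \tag{2}
$$

In the 3D theory we normalize $\phi$ canonically and eliminate $S|D\phi|^2$, as in the physical basis of Ref. [6]. We write $\Delta m^2$ and $\Delta\lambda$ for the parts of the soft-scale parameters $m_3^2$ and $\lambda_3/T$ that are linear in the Wilson coefficients. Both theories are renormalized in $\overline{\rm MS}$ at the scale $\bar\mu$, with $d=3-2\epsilon$.

### A. From hard to soft scale

Expand around a constant background $|\phi|^2=\rho=v^2/2$, with real fluctuations $\chi=(h,\vec\pi)$:

$$S=\rho+vh+\sigma,\qquad \sigma=\chi^2/2 .$$

An operator $\mathcal O$ changes the effective potential by $-c\langle\mathcal O\rangle$, evaluated in the SM with $\langle\chi\rangle=0$. The hard contribution is found by expanding all propagators in the masses. We use Landau gauge and write

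$$\langle\mathcal O\rangle={\rm const}+A\rho+Q\rho^2+\dots$$

We need $A$ through three loops and $Q$ through two, counting $m^2$ as one loop.

A vertex with $n$ fluctuation legs, attached to $j$ connected trees, has $n-j$ loops. The only groupings of legs into connected correlators that can contribute are therefore $(2)$, $(3)$, $(4)$, $(2,2)$, $(2,3)$ and $(2,2,2)$.

#### 1. Sum-integrals and SM correlators

Let $\kappa=1/(16\pi^2)$, $\ell=\ln(\bar\mu/4\pi T)$ and $Z_n=\zeta'(-n)/\zeta(-n)$. Define

$$
\begin{aligned}
L_b&=2\ell+2\gamma_E, & L_f&=L_b+4\ln2,\\
L_1&=2\ell+2+2Z_1, & L_3&=2\ell+4Z_1-2Z_3+\tfrac{31}{15}.
\end{aligned}\tag{3}
$$

The bosonic and fermionic sum-integrals of $1/K^2$ are $b$ and $f$, and those of $1/K^4$ are $b_2$ and $f_2$. To the order required,

$$
\begin{aligned}
b&=\tfrac{T^2}{12}(1+\epsilon L_1), & f&=-\tfrac b2(1-2\epsilon\ln2),\\
b_2&=\kappa(\tfrac1\epsilon+L_b), & f_2&=\kappa(\tfrac1\epsilon+L_f).
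\end{aligned}\tag{4}
$$

The massless two-loop sunset with three simple propagators vanishes for either statistics [12,13].

At three loops we need the basketballs $I_{bb}$, $I_{bf}$ and $I_{ff}$, with zero, two and four fermionic lines, and the integral $H_3$ defined in Appendix A. We usually trade $H_3$ for $R=\frac12[I_{bf}+(b-f)^2f_2]-H_3$. The values of Ref. [12], normalized to the $d$-dimensional $b^2$, are

$$
\begin{aligned}
I_{bb}&=6\kappa b^2\left(\tfrac1\epsilon+L_3\right),\\
I_{bf}&=-\tfrac34\kappa b^2\left(\tfrac1\epsilon+L_3-\tfrac1{10}-\tfrac{34}5\ln2\right),\\
I_{ff}&=\tfrac32\kappa b^2\left(\tfrac1\epsilon+L_3-\tfrac3{10}-\tfrac{42}5\ln2\right),\\
R&=\tfrac38\kappa b^2\left(\tfrac1\epsilon+L_3-\tfrac{121}{20}-\tfrac25\ln2\right).
\end{aligned}\tag{5}
$$

We abbreviate

$$
w=f(f-4b),\quad X=2(d-1)I_{bf}-(d-2)I_{ff},\quad W=12(d-1)R-3X. \tag{6}
$$

The one-loop thermal masses and the Higgs kinetic coefficient $1+z$ are given by

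$$
\begin{gathered}
M^2=m^2+\Pi_0,\qquad \Pi_0=(6\lambda+dC)b-6y^2f,\\
M_f^2=\tfrac12(b-f)[3y^2+(d-1)C_f],\qquad z=3y^2f_2-3Cb_2 .
\end{gathered}\tag{7}
$$

Equations (8)–(11) below are derived in Appendix A. Through two loops,

$$
\begin{aligned}
b_h\equiv\langle h^2\rangle&=b-b_2(M^2+6\lambda\rho),\\
b_\pi\equiv\tfrac13\langle\vec\pi^2\rangle&=b-b_2(M^2+2\lambda\rho),\\
\langle\bar tt\rangle&=-12y\sqrt\rho\,[f-f_2(M_f^2+y^2\rho)].
\end{aligned}\tag{8}
$$

Write the Yukawa interaction of the fluctuations as $y\chi_aj_a=y(Y_h+Y_\pi)$, with $Y_h=h\bar tt/\sqrt2$. Setting $f_t=f-y^2\rho f_2$, we have at two loops

$$
\langle Y_h\rangle=3y(f_t^2-2f_tb_h),\qquad
\langle Y_\pi\rangle=3y[f_t^2+2f_tf-(4f_t+2f)b_\pi]. \tag{9}
$$

In Eq. (9), $M^2$ is replaced by $m^2$. Its thermal part belongs to the massless three-loop free energy, which up to terms containing only gauge couplings is

$$
\mathcal F_3=-\Pi_0^2b_2-6\lambda^2I_{bb}+9y^4(2R-I_{ff})+y^2C_fW+3y^2C(2I_{bf}+X). \tag{10}
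$$

The fully connected four-point functions are

$$
\begin{gathered}
\langle\sigma^2\rangle_c=-12\lambda I_{bb},\qquad
\langle\sigma j_h\rangle_c=v(9y^3-18\lambda y)I_{bf},\\
N_4\equiv v\langle\sigma j_h+h\chi_aj_a\rangle_c=\rho\,[36y^3(I_{bf}+H_3)-108\lambda yI_{bf}].
\end{gathered}\tag{11}
$$

Correlators of three scalars are proportional to the sunset at two loops, and drop out.

#### 2. Operator insertions

**The operator $\mathcal O_\phi$.** The fluctuation terms of $S^3$ that are even in $\chi$ are

$$\rho^2(3\sigma+6h^2)+\rho(3\sigma^2+6h^2\sigma)+\sigma^3 .$$

Their expectation values are, in order,

$$
\tfrac32\rho^2(5b_h+3b_\pi),\quad
\tfrac94\rho(5b_h^2+6b_hb_\pi+5b_\pi^2)+6\rho\langle\sigma^2\rangle_c,\quad
24(b-3\lambda\rho b_2)^3,
$$

the last to first order in $\rho$. Hence

$$
\begin{aligned}
Q_\phi&=12b-12b_2M^2-288\lambda bb_2,\\
A_\phi&=36b^2-72bb_2M^2-216\lambda b^2b_2-72\lambda I_{bb}.
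\end{aligned}\tag{12}
$$

**The operator $\mathcal O_{t\phi}$.** This equals $(\rho+vh+\sigma)(\sqrt\rho\,\bar tt+Y_h+Y_\pi)$. Its three-leg part is $\rho(3Y_h+Y_\pi)$. At $\rho=0$ the four scalar components are equivalent, so the three-loop value of this part is $\frac32\rho\,\partial_y\mathcal F_3$. Collecting all groupings gives

$$
\begin{aligned}
\langle\mathcal O_{t\phi}\rangle={}&\sqrt\rho\,[\rho+\tfrac32(b_h+b_\pi)]\langle\bar tt\rangle+\rho\langle3Y_h+Y_\pi\rangle+\tfrac32\rho\,\partial_y\mathcal F_3\\
&+N_4+\tfrac32(b_h+b_\pi)\langle Y_h\rangle+\tfrac12(b_h+5b_\pi)\langle Y_\pi\rangle .
\end{aligned}\tag{13}
$$

Inserting Eqs. (8)–(11),

$$
\begin{aligned}
Q_t/y={}&-12f+12f_2M_f^2+y^2(66b-30f)f_2+288\lambda fb_2,\\
A_t/y={}&18w+72fb_2M^2+36bf_2M_f^2-108\lambda(I_{bf}+wb_2)\\
&+y^2[54(I_{bf}-I_{ff})+18(b-f)(4b-f)f_2+72R]\\
&+3C_fW+9C(2I_{bf}+X).
\end{aligned}\tag{14}
$$

**The operator $\mathcal O_{\phi G}$.** For constant $S$ this operator replaces $g_s^2$ by $g_s^2(1+4c_GS)$. This is the familiar Higgs low-energy theorem, whose thermal version has been used for moduli [14]. Thus $\langle G^2\rangle=-4\mathcal DV$, where $\mathcal D=g_s^2\,\partial/\partial g_s^2$. At two loops, with six flavours,

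$$
\mathcal DV=g_s^2[U+8(d-1)(b-f)f_2y^2\rho],\qquad U=6(d-1)^2b^2+24(d-1)f(f-2b).
$$

We multiply $\langle G^2\rangle$ by $\rho+\langle\sigma\rangle$ and add the top-triangle graph $v\langle hG^2\rangle$ of Eq. (A3):

$$
\begin{aligned}
Q_G={}&-32g_s^2y^2(d-1)(b-f)f_2,\\
A_G={}&-4g_s^2U(1-6\lambda b_2)-4\mathcal D\mathcal F_3+2bQ_G\\
&-32g_s^2y^2[3(d-1)H_3-(d+1)I_{bf}].
\end{aligned}\tag{15}
$$

Here $\mathcal F_3$ includes its pure gauge terms. Those of order $g_s^4$ are treated in Sec. II B. The mixed strong–electroweak terms come from graphs with a single fermion loop. By Eq. (5.1) of the second paper in Ref. [12], each Weyl component with total Casimir $C_\psi$ contributes $\frac12\kappa b^2C_\psi^2(24\ln2-\frac{105}4)$. The mixed terms sum to $\kappa b^2g_s^2(18g^2+\frac{22}3g'^2)(24\ln2-\frac{105}4)$.

**The operator $\mathcal O_{\phi\Box}$.** Appendix B gives

$$
\begin{aligned}
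Q_\Box={}&-12\lambda b+24\lambda b_2M^2+336\lambda^2bb_2-12y^4(b-f)f_2,\\
A_\Box={}&-2bM^2-6y^2f^2-36\lambda b^2+2b_2M^4+108\lambda bb_2M^2\\
&+\lambda^2(252I_{bb}+216b^2b_2)+\lambda y^2(72I_{bf}+36f^2b_2)\\
&+18y^4[I_{ff}-2R-2I_{bf}-b(b-f)f_2]-y^2C_fW .
\end{aligned}\tag{16}
$$

**Derivative terms.** We also need the terms $\delta Z|D\phi|^2+rS|D\phi|^2$, at two loops and one loop respectively:

$$
\delta Z=-18c_tybf_2-2c_\Box(b-b_2M^2),\qquad r=-6c_tyf_2+4\lambda c_\Box b_2 . \tag{17}
$$

The one-loop parts are Eqs. (25) and (30) of Ref. [6]. The two-loop parts arise as follows.

- The top loop generates $3f_2|D[(y-c_tS)\phi]|^2$. Closing a scalar tadpole sends $S\phi\to3b\phi$, which gives the $c_t$ term.
- The $c_\Box$ term is $-2c_\Box b_h$ at $\rho=0$. The only other graph is the sunset discussed in Appendix B, which does not contribute.
- The two-loop self-energies with $c_\phi$ or $c_G$ do not depend on the external momentum.

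#### 3. Renormalization

The 3D equation of motion turns $rS|D\phi|^2$ into $-rM^2S^2$ plus dimension-six operators. The bare 3D parameters are therefore

$$
m_B^2=\frac{m_{\rm SM}^2-\sum cA}{1+z+\delta Z},\qquad
\lambda_B=\frac{\lambda_{\rm SM}-\sum cQ}{(1+z+\delta Z)^2}-rM^2 . \tag{18}
$$

The $O(g^4)$ SM terms matter only when multiplied by $c_\Box$. It suffices to use their values at $g=g'=0$, which follow from Eq. (8):

$$m_{\rm SM}^2=M^2(1-6\lambda b_2)+6y^2f_2M_f^2,\qquad \lambda_{\rm SM}=\lambda-12\lambda^2b_2+3y^4f_2 .$$

Each 4D parameter $a$ in Eq. (18) is bare, and is replaced by $a+\kappa\beta_a/\epsilon$. The required terms of the one-loop running [15] are

$$
\begin{aligned}
\beta_{m^2}&=(6\lambda+3y^2)m^2+4m^4c_\Box,\\
\beta_\lambda&=12\lambda^2+6\lambda y^2-3y^4-m^2(12c_\phi+6yc_t-32\lambda c_\Box),\\
\beta_y&=(\tfrac94y^2-\tfrac32C_f)y-m^2(3c_t-yc_\Box),\qquad \beta_{g_s^2}=-7g_s^4,\\
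\beta_{c_\phi}&=(54\lambda+9y^2-9C)c_\phi+12y(\lambda-y^2)c_t-80\lambda^2c_\Box,\\
\beta_{c_t}&=(12\lambda+\tfrac{51}4y^2-\tfrac32C_f-3C)c_t+16g_s^2yc_G-(2\lambda+3y^2)yc_\Box,\\
\beta_{c_G}&=(6\lambda+3y^2-3C-7g_s^2)c_G,\qquad \beta_{c_\Box}=(12\lambda+6y^2)c_\Box,\\
\beta_{c_{tG}}&=2g_syc_G,\qquad \beta_{c_J}=-\tfrac32y^2c_\Box .
\end{aligned}\tag{19}
$$

Here $c_{tG}$ is the top chromomagnetic dipole and $c_J=c_{\phi t}-c_{\phi q}^{(1)}+3c_{\phi q}^{(3)}$. Their counterterms enter through the two-loop terms (Appendix A)

$$
m_B^2\supset(32d\,g_syc_{tG}+6y^2c_J)f^2 . \tag{20}
$$

Finally we subtract the 3D counterterms of Appendix C:

$$
\begin{aligned}
\delta m^2&=\frac{\kappa T^2}{4\epsilon}\left[(24\lambda-12C)\lambda_c+32\lambda c_\Box M^2\right],\\
\delta\lambda&=\frac{\kappa T^2}{4\epsilon}\left[(24C-96\lambda)c_\phi+256\lambda^2c_\Box\right],
\end{aligned}\tag{21}
$$

where $\lambda_c=-12bc_\phi+12yfc_t+16\lambda bc_\Box$ is the leading shift of the quartic coupling. Both $\lambda_c$ and $M^2$ must be kept in $d$ dimensions, because these are the parameters that multiply the poles of soft loops.

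#### 4. Two-loop results

Expanding Eqs. (18)–(21) with Eqs. (4) and (5), all poles cancel. The four contributions to $\Delta\lambda$ through $O(g^6)$ are

$$
\begin{aligned}
\frac{\Delta\lambda_\phi}{c_\phi}={}&-T^2+12\kappa m^2L_b+\kappa T^2\big[\lambda(30L_b-24L_1)\\
&+C(6L_1-3L_b-2)+9y^2(L_b+2\ln2)\big],
\end{aligned}\tag{22a}
$$

$$
\begin{aligned}
\frac{\Delta\lambda_t}{c_ty}={}&-\frac{T^2}2+6\kappa m^2L_f+\kappa T^2\big[\lambda(18L_b+12\ln2)-y^2(\tfrac92L_b+8\ln2)\\
&-C_f(\tfrac32L_b+8\ln2-\tfrac32)-C(\tfrac32L_b-9\ln2+1)\big],
\end{aligned}\tag{22b}
$$

$$
\frac{\Delta\lambda_G}{c_G}=8\kappa g_s^2y^2T^2\left(L_b-1+\tfrac{16}3\ln2\right),\tag{22c}
$$

$$
\begin{aligned}
\frac{\Delta\lambda_\Box}{c_\Box}={}&\tfrac43\lambda T^2-32\kappa\lambda m^2L_b+\kappa T^2\big[\lambda^2(64L_1-48L_b)\\
&-\lambda y^2(17L_b+22\ln2)+y^4(\tfrac52L_b+6\ln2)\big].
\end{aligned}\tag{22d}
$$

#### 5. Three-loop results

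The contributions to $\Delta m^2$ through $O(g^6)$ are

$$
\begin{aligned}
\frac{\Delta m_\phi^2}{c_\phi}={}&-\frac{T^4}4+6\kappa m^2T^2L_b+\kappa T^4\big[\lambda(\tfrac92L_b+3L_3-6L_1)\\
&+C(\tfrac34L_b+3L_1-1)+\tfrac94y^2L_b\big],
\end{aligned}\tag{23a}
$$

$$
\begin{aligned}
\frac{\Delta m_t^2}{c_ty}={}&-\frac{9T^4}{32}+\kappa m^2T^2(\tfrac92L_b+3\ln2)\\
&+\frac{\kappa T^4}{16}\Big[\lambda(63L_b-9L_3-48L_1+\tfrac9{10}+\tfrac{126}5\ln2)\\
&\qquad+y^2(9L_b+\tfrac{21}2L_3+15-39\ln2)\\
&\qquad-C_f(6L_b+\tfrac{15}2L_3-\tfrac{339}{10}+\tfrac{79}5\ln2)\\
&\qquad+C(\tfrac92L_b+6L_3+24L_1-\tfrac{189}{10}+\tfrac{24}5\ln2)\Big],
\end{aligned}\tag{23b}
$$

$$
\begin{aligned}
\frac{\Delta m_G^2}{c_G}={}&4\mathcal DF_{\rm QCD}+\kappa g_s^2T^4\Big[(7C-14\lambda)L_b+\tfrac1{72}(27g^2+11g'^2)(32\ln2-35)\\
&\qquad+y^2(\tfrac43L_3-\tfrac{25}6L_b-\tfrac{2009}{360}-\tfrac{874}{45}\ln2)\Big],
\end{aligned}\tag{23c}
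$$

$$
\begin{aligned}
\frac{\Delta m_\Box^2}{c_\Box}={}&\tfrac13m^2T^2+(\tfrac5{12}\lambda+\tfrac3{32}y^2)T^4-4\kappa m^4L_b\\
&+\kappa m^2T^2[\lambda(8L_1-14L_b)-y^2(\tfrac72L_b+3\ln2)]\\
&+\frac{\kappa T^4}{16}\Big[\lambda^2(192L_1-120L_b-168L_3)\\
&\qquad+\lambda y^2(32L_1-81L_b+6L_3-\tfrac35-\tfrac{84}5\ln2)\\
&\qquad-y^4(\tfrac92L_b+\tfrac92L_3+\tfrac{63}8-5\ln2)\\
&\qquad+y^2C_f(2L_b+\tfrac52L_3-\tfrac{113}{10}+\tfrac{79}{15}\ln2)\Big].
\end{aligned}\tag{23d}
$$

The term $4\mathcal DF_{\rm QCD}$ is given in Eq. (24). To use a different 3D scale $\bar\mu_3$, add the right-hand sides of Eq. (21) with $1/(4\epsilon)$ replaced by $\ln(\bar\mu_3/\bar\mu)$.

#### 6. Checks and comparison with earlier work

The poles cancel separately in every monomial of the couplings. For example, the $T^4$ poles of $\Delta m_t^2$, in units of $\kappa c_tyb^2/\epsilon$, are:

| Origin | $\lambda$ | $y^2$ | $C_f$ | $C$ |
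|---|---|---|---|---|
| $-c_tA_t$ | 378 | 0 | −243/2 | 162 |
| Field normalization | 108 | 351/2 | 0 | −135/2 |
| 4D counterterms | −918 | −351/2 | 243/2 | 243/2 |
| 3D subtraction | 432 | 0 | 0 | −216 |

Three comparisons test finite parts.

- For a two-component scalar with $m=y=C=0$, the steps leading to Eq. (12) give $Q=9b-216\lambda bb_2$ and $A=18b^2-216\lambda b^2b_2-36\lambda I_{bb}$. With the 4D counterterm of Ref. [9], these reproduce the sextic–quartic terms in its Eqs. (24) and (25), including the constants.
- The $g_s^2$ terms of Eqs. (22b) and (22c) also follow from the SM mass term $\kappa y^2g_s^2T^2(2L_b+\frac{32}3\ln2-2)$ of Ref. [2]. One substitutes $y\to y-c_t\rho$ and $g_s^2\to g_s^2(1+4c_G\rho)$.
- The term $18y^4R$ of Eq. (10), with its counterterms, equals $\frac3{32}\kappa y^4T^4(\ell+2Z_1-Z_3-\frac{239}{120}-\frac{11}5\ln2)$. This matches the corresponding term of the SM pressure [16].

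The $O(g^4)$ terms agree with those displayed in Ref. [5], after canonical normalization, with two exceptions:

| Term in $\Delta m^2$ | This work | arXiv text of Ref. [5] |
|---|---|---|
| $g_s^2c_{\phi G}T^4$ | 7/3 | 47/3 |
| $g_sy\,{\rm Re}\,c_{tG}\,T^4$ | 1/6 | 3/2 |

Both of our values have independent support. The first is four times the known two-loop QCD free energy, $\frac7{12}g_s^2T^4$. The second is required by the cancellation of the $c_Gg_s^2y^2$ pole, which in units of $\kappa b^2/\epsilon$ reads

$$240+192+168-648+48=0 .$$

The entries come from $\mathcal F_3$, $2bQ_G$, the triangle, $\beta_{c_t}$ and $\beta_{c_{tG}}$. A dipole coefficient of $3/2$ would change the last entry to 432.

Since $\frac73=\frac23+\frac53$ and $\frac{47}3=\frac23+9\cdot\frac53$, both differences are a factor of nine in graphs with a gluon attached to a quark loop.

### B. From soft to supersoft scale

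The 3D theory of Ref. [5] contains no gluons. With $\mathcal O_{\phi G}$ present, the coloured zero modes contribute from $O(g^5)$ onwards and must be integrated out. Their SM coupling to the Higgs is $O(g^4)$, so to our accuracy they enter only through $S\langle G^2\rangle$.

By Eq. (19), the QCD counterterms of $c_G$ and $g_s^2$ cancel in the product $c_G\mathcal D$. The hard and soft QCD terms therefore combine into the derivative of the renormalized QCD free energy. Using Ref. [12] with six flavours,

$$
4\mathcal DF_{\rm QCD}=T^4\Big\{\tfrac73g_s^2-\tfrac{8\sqrt2}{\pi}g_s^3+\kappa g_s^4\Big[\tfrac49K_s-96-384\ln\tfrac{g_s}{\sqrt2\pi}\Big]\Big\}, \tag{24}
$$

$$K_s=147\ell+141Z_3-714Z_1-144\gamma_E+321\ln2+\tfrac{5421}{20}.$$

The $g_s^3$ term exceeds the leading term at physical couplings, so this contribution inherits the poor convergence of the QCD pressure. The electroweak temporal fields remain in our 3D theory, and we do not extend their matching beyond Ref. [2].

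## III. Phase structure

In the 3D SU(2)–Higgs theory the transition is first order for $x=\lambda_3/g_3^2$ below $x_*=0.0983(15)$ [3]. A transition strong enough for baryogenesis needs $x\lesssim0.025$ [5].

The operators $\mathcal O_\phi$ and $\mathcal O_{t\phi}$ first correct $g_3^2$ at three loops, beyond our accuracy. Their thermal effect on $x$ is thus fixed by

$$\Delta\lambda=-K_\phi c_\phi T^2-\tfrac12K_tc_tyT^2,$$

where $K_\phi=K_t=1$ at $O(g^4)$.

As an illustration, take $g_s^2=1.25$, $y^2=0.8$, $g^2=0.42$, $g'^2=0.13$ and $\lambda=0.1$. Set $M^2=0$, as appropriate near the transition, and $\bar\mu_3=g^2T$. Substitution in Eq. (22) gives

$$
K_t\simeq1.08+0.25\ln\frac{\bar\mu}{\pi T},\qquad K_\phi\simeq0.98-0.07\ln\frac{\bar\mu}{\pi T}. \tag{25}
$$

The logarithms cancel the running of the lower-order terms. Without them, changing $\bar\mu$ by a factor of two moves the $c_t$ contribution by 17%.

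For $c_t=2.5\ {\rm TeV}^{-2}$, $T=130$ GeV and $g_3^2\simeq g^2T$, the leading shift is $\Delta x\simeq-0.045$, with a scale ambiguity of $\pm0.008$. This ambiguity is five times the lattice error on $x_*$. The corrected shift is $\Delta x\simeq-0.049$. The thermal mechanism identified in Ref. [5] therefore survives at the next order and becomes slightly stronger.

One zero-temperature input also needs attention. The operator $\mathcal O_{\phi\Box}$ multiplies the kinetic term of $h$ by $1-2c_\Box v_0^2$, where $v_0\simeq246$ GeV. Hence $m_H^2=(2\lambda v_0^2-3c_\phi v_0^4)/(1-2c_\Box v_0^2)$, and

$$
\lambda=\frac{m_H^2}{2v_0^2}+\frac32c_\phi v_0^2-c_\Box m_H^2 . \tag{26}
$$

The $c_\Box$ term printed in Ref. [5] is twice as large. At $c_\Box=2\ {\rm TeV}^{-2}$ the difference in $\lambda$ is 0.031, comparable to the whole first-order range $\lambda_3/T\lesssim0.04$.

The region found there at $c_\phi=0$ should therefore be re-evaluated, preferably with one-loop input relations [17]. We have not carried out that scan. Its comparison with lattice data would still rely on neglecting the 3D dimension-six operators.

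## IV. Conclusions

We have obtained the $O(g^6)$ Higgs mass parameter and quartic coupling of the hot SMEFT at order $1/\Lambda^2$. With light Yukawa couplings neglected, the result is complete for $\mathcal O_\phi$, $\mathcal O_{t\phi}$ and $\mathcal O_{\phi G}$. For $\mathcal O_{\phi\Box}$ it is complete at $g=g'=0$. The new terms cancel the leading scale dependence of the $O(g^4)$ matching. We have also corrected its coefficients of $c_{\phi G}$ and $c_{tG}$.

The electroweak gauge corrections to $\mathcal O_{\phi\Box}$, the remaining operators and the temporal-field parameters are not computed here.

## Appendix A: SM correlators

Integral signs denote sum-integrals, and braces mark fermionic momenta. We write $\Pi_b(K)$ and $\Pi_f(K)$ for the scalar bubbles with two bosonic or two fermionic lines. Each Dirac trace contains at most three independent momenta, so a chiral projector only supplies a factor $1/2$.

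### 1. Two loops

In Landau gauge the scalar self-energy is

$$
\Pi(K)=\Pi_0+3y^2K^2\Pi_f(K)-4C\int_L\frac{K^2L^2-(K\cdot L)^2}{L^4(K+L)^2}.
$$

The two-loop tadpole is $-\int_K\Pi/K^4$. The top term is a sunset. In the gauge term, expressing $K\cdot L$ through the denominators gives $C$ times two sunsets plus $(2+2-1-1-2)bb_2=0$. Only $-\Pi_0b_2$ remains, which proves the first two lines of Eq. (8).

To first order in the squared masses, the relevant two-loop vacuum graphs are

$$
\begin{aligned}
V_2={}&\tfrac\lambda4(3b_h^2+6b_hb_\pi+15b_\pi^2)+\tfrac32y^2(f_t^2-2f_tb_h)\\
&+\tfrac32y^2[f_t^2+2f_tf-(4f_t+2f)b_\pi]+\tfrac32(d-1)C_f(f_t^2-2f_tb),
\end{aligned}\tag{A1}
$$

with one-loop tadpoles. The last term gives the $m_t$ dependence of gauge exchange.

The fermionic terms follow from writing $2P\cdot Q$ in terms of inverse propagators. Leftover masses in the numerator multiply sunsets. So does the longitudinal gauge propagator, by the Ward identity.

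Differentiating with respect to each Yukawa vertex at fixed masses gives Eq. (9). Differentiating with respect to $m_t$, and adding the one-loop term $-12m_tf_t$, gives $\langle\bar tt\rangle$.

### 2. Three-loop reduction

We use the methods of Ref. [12]. For fermionic $K$, let

$$\{\Pi_m,\Sigma_\mu\}(K)=\int_{\{P\}}\frac{\{1,P_\mu\}}{P^2(K-P)^2},\qquad H_3=\int_{\{K\}}\frac{\Sigma^2}{K^2}.$$

This $H_3$ equals that of Ref. [12] because the sunset vanishes. The identity $2K\cdot\Sigma=K^2\Pi_m+b-f$ gives

$$
\int_{\{K\}}\frac{\Pi_m\,K\cdot\Sigma}{K^2}=\frac{I_{bf}}2,\qquad
\int_{\{K\}}\frac{2(K\cdot\Sigma)^2-K^2\Sigma^2}{K^4}=R. \tag{A2}
$$

In tetrahedral graphs we denote inverse propagators by lower-case letters, such as $p=P^2$. The numerators are quadratic in these, and three rules cover every term that occurs.

1. A product of two adjacent lines gives a tadpole times a sunset, and vanishes.
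2. A product of two opposite lines gives the basketball of the other four.
3. The square of a line gives $-\frac12$ times that basketball if the opposite line is bosonic, and $-2H_3$ if it is fermionic.

The third rule follows by writing the squared line as the difference of two bubble momenta. In a bubble with bosonic total momentum $K$, the loop momentum averages to $K/2$.

### 3. The free energy

The quantity $\mathcal F_3$ is gauge independent, so we use Feynman gauge. Four classes of graphs contribute in addition to the scalar basketball $-6\lambda^2I_{bb}$.

*Scalar ring.* With $\Pi=\Pi_0+K^2(3y^2\Pi_f-2C\Pi_b)$,

$$-\int_K\frac{\Pi^2}{K^4}=-\Pi_0^2b_2-9y^4I_{ff}+12y^2CI_{bf}+O(C^2).$$

*Fermion ring.* The self-energy is $ia_\psi\gamma\cdot\Sigma$, with $a_q=y^2+(d-1)C_q$ and $a_t=2y^2+(d-1)C_t$. By Eq. (A2) the ring equals $(6a_q^2+3a_t^2)R$.

*Gauge exchange between $q$ and $t$.* Let $P'=P+L$, $Q'=Q+L$ and $K=P-Q$. The prefactor is $-\frac32y^2(C_f-C)$, and the numerator is

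$$
{\rm tr}[\not\!P\gamma_\mu\!\not\!P'\!\not\!Q'\gamma_\mu\!\not\!Q]=4(p+q-k)(p'+q'-k)+2(d-3)(pq'+p'q-kl).
$$

The opposite pairs are $(p,q')$, $(p',q)$ and $(k,l)$, so this reduces to $2X$.

*Gauge exchange between the scalar and either fermion.* Let $K=P-Q$, $K'=P'-Q$ and $L=P'-P$. The summed prefactor is $-3y^2C$. Dropping adjacent pairs,

$$
{\rm tr}[\not\!P(\not\!K+\not\!K')\!\not\!P'\!\not\!Q]\to2(pk'+p'k)-4ql-4q^2\to2I_{bf}.
$$

The sum of these contributions is Eq. (10).

### 4. Connected four-point functions

Let $E_{abce}=\delta_{ab}\delta_{ce}+\delta_{ac}\delta_{be}+\delta_{ae}\delta_{bc}$. The quartic vertex is $2\lambda E$, which gives $\langle\sigma^2\rangle_c$.

Two graphs contribute to $\langle\chi_b\chi_cj_e\rangle_c$ at order $v$. Gauge exchange does not, because the scalar pair is symmetric in $b,c$.

The first graph joins the cubic vertex $2\lambda v_aE_{abcg}$ to the bubble $\langle j_gj_e\rangle=3\delta_{ge}(2f-K^2\Pi_f)$. It equals $-6\lambda y\,v_aE_{abce}I_{bf}$.

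The second is the top box, $3y^3v_g\sum\tau\,\mathcal I$, summed over the 24 orderings of $b,c,e,g$. Its flavour tensor is $\tau_{1234}=\frac14(\delta_{12}\delta_{34}-J_{12}J_{34})$, where $J$ represents multiplication by $i$. By Eq. (A2), $\mathcal I=I_{bf}/2$ in the 16 orderings with $g$ adjacent to $e$. In the other eight, $\mathcal I=H_3$.

To obtain $N_4$, contract with $\frac12v_aE_{abce}$ and use

$$E_{abce}E_{a'bce}=18\delta_{aa'},\qquad v_av_g\to\tfrac14v^2\delta_{ag},\qquad E\cdot\tau=6 .$$

To obtain $\langle\sigma j_h\rangle_c$, contract with $\frac12\delta_{bc}$. The contraction $\delta_{bc}\delta_{eg}\tau$ equals 4 in eight adjacent orderings, 2 in the other eight, and 0 otherwise. This proves Eq. (11).

### 5. The gluon triangle and Eq. (20)

In $\langle hG^2\rangle$ the quark momenta are $P,P',Q$, the gluons carry $L=P-Q$ and $L'=P'-Q$, and $h$ carries $K=P-P'$. Summing over the three positions of the top mass insertion gives the numerator

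$$
\mathcal N=(L\cdot L'\delta_{\mu\nu}-L'_\mu L_\nu)\,{\rm tr}[\gamma_\mu(\not\!P+\not\!P')\gamma_\nu\!\not\!Q+\gamma_\mu\!\not\!P\!\not\!P'\gamma_\nu].
$$

The opposite pairs are $(p,l')$, $(p',l)$ and $(q,k)$. Dropping adjacent pairs,

$$
\mathcal N\to4(pl'+p'l)+(d-1)(l^2+l'^2+k^2)+2(d-4)kq-4q^2 .
$$

The colour trace is $C_FN_c=4$, and the reduction rules give

$$
v\langle hG^2\rangle=16g_s^2y^2\rho\,[2(d+1)I_{bf}-6(d-1)H_3]. \tag{A3}
$$

With $S_t$ the top propagator, the dipole contributes to the potential

$$
8ig_sc_{tG}\sqrt\rho\int_{\{PQ\}}\frac{{\rm tr}[S_t(P)(\not\!L\gamma_\nu-L_\nu)S_t(Q)\gamma_\nu]}{L^2}.
$$

At order $m_t$ the trace is $-4id\,m_tL^2/(P^2Q^2)$, which gives the first term of Eq. (20).

For the current operators, the fermion loop is proportional to $m_tK^2\Pi_f(K)$ with a coefficient independent of $d$. It cancels the Goldstone propagator and leaves $f^2$. We take the coefficient $6y^2c_J$ from Ref. [5].

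## Appendix B: The operator $\mathcal O_{\phi\Box}$

We split $(\partial S)^2=v^2(\partial h)^2+2v\,\partial h\cdot\partial\sigma+(\partial\sigma)^2$ and set $g=g'=0$.

*Two legs.* Rescaling the kinetic term of one scalar component gives

$$D_a\equiv\langle(\partial\chi_a)^2\rangle=-2\left(n_a+m_a^2\,\partial/\partial m_a^2\right)V,$$

where $n_a$ counts its propagators in graphs with two or more loops. Let $M_h^2=M^2+6\lambda\rho$ and $M_\pi^2=M^2+2\lambda\rho$. Equations (A1) and (10) yield

$$
\begin{aligned}
D_h={}&-bM_h^2+b_2M_h^4-3y^2f^2+6\lambda bb_2(M^2+4\lambda\rho)-6y^4(b-f)f_2\rho\\
&+12\lambda^2I_{bb}+9y^4(I_{ff}-2R)-\tfrac12y^2C_fW,\\
D_\pi={}&-bM_\pi^2+b_2M_\pi^4-3y^2f^2+\rho[16\lambda^2bb_2-4y^4(b-f)f_2]+\dots
\end{aligned}
$$

Here $D_\pi$ is averaged over the Goldstone fields, and the omitted terms are not needed. The two-leg contribution is $2\rho D_h$.

*Three legs.* Integrate by parts and apply the Schwinger–Dyson equation for $h$. Up to sunsets, the result is $-2v[2\lambda v\langle\sigma;\sigma+h^2\rangle+y\langle\sigma j_h\rangle_c]$, where the semicolon denotes a covariance. By Eq. (11) this equals

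$$
-12\lambda\rho(b_h^2+b_\pi^2)+\rho[144\lambda^2I_{bb}+(72\lambda y^2-36y^4)I_{bf}].
$$

*Four legs.* The factorized part is $b_hD_h+3b_\pi D_\pi$. There are two connected graphs.

The first has a quartic vertex. To first order in $\rho$ each line carries the mean squared mass $3\lambda\rho$. Symmetrizing over the three channels replaces the squared momentum through the operator by $\frac43$ of that of one line. The graph equals $-16\lambda[(b-3\lambda\rho b_2)^3-3\lambda\rho I_{bb}]$.

The second has two cubic vertices. The direct channel gives $36\lambda^2v^2I_{bb}$. The crossed channels give $-18\lambda^2v^2I_{bb}$, by the third reduction rule.

Adding the three contributions gives Eq. (16).

Finally, the self-energy sunset with one $c_\Box$ vertex and one quartic vertex is symmetric in its three lines. The squared momentum through the operator therefore averages to $\frac13(p^2+K_1^2+K_2^2+K_3^2)$, with $p$ the external momentum. Its kinetic term is $8\lambda c_\Box\mathcal S|\partial\phi|^2$, where $\mathcal S$ is the bosonic sunset. This vanishes in the hard region.

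## Appendix C: Three-dimensional counterterms

In the soft region the sunset has the ultraviolet pole $\mathcal S=\kappa T^2/(4\epsilon)$, while one-loop integrals are finite. The two-loop counterterms therefore follow from the sunset terms dropped above. Besides the kinetic term just found, these are

$$
\langle h\sigma\rangle=\langle h^3\rangle=-6\lambda v\mathcal S,\qquad
b_{h,\pi}\supset2C\mathcal S,\qquad D_h\supset24\lambda^2v^2\mathcal S .
$$

The three-leg part of $\mathcal O_{\phi\Box}$ contains $-2vM_h^2\langle h\sigma\rangle$. Including the $\lambda$-dependent SM term [2], the divergent effective Lagrangian is

$$
\mathcal S\left\{12\lambda(C-\lambda)\rho+(96\lambda-24C)c_\phi\rho^2-c_\Box\left[24\lambda M^2\rho+240\lambda^2\rho^2-8\lambda|\partial\phi|^2\right]\right\}.
$$

Reversing its sign, shifting $\lambda\to\lambda+\lambda_c$ in the SM term, and normalizing the field gives Eq. (21).

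## References

[1] P. Ginsparg, Nucl. Phys. B 170, 388 (1980); T. Appelquist and R. Pisarski, Phys. Rev. D 23, 2305 (1981).

[2] K. Kajantie, M. Laine, K. Rummukainen and M. Shaposhnikov, hep-ph/9508379.

[3] K. Kajantie et al., Phys. Rev. Lett. 77, 2887 (1996); M. Gürtler, E.-M. Ilgenfritz and A. Schiller, Phys. Rev. D 56, 3888 (1997); M. Laine and K. Rummukainen, Nucl. Phys. B 535, 423 (1998).

[4] J. E. Camargo-Molina, R. Enberg and J. Löfgren, arXiv:2103.14022 and arXiv:2410.23210.

[5] M. Chala, M. C. Fiore and L. Gil, arXiv:2507.16905.

[6] M. Chala and G. Guedes, arXiv:2503.20016.

[7] J. Fuentes-Martín, J. López Miras and A. Moreno-Sánchez, arXiv:2604.21972; F. Bernardo, R. G. Reinle and P. Schicho, arXiv:2605.15176.

[8] M. Chala, A. Dashko and G. Guedes, arXiv:2510.26878.

[9] M. Chala, L. Gil and Z. Ren, arXiv:2505.14335.

[10] F. Bernardo, M. Chala, L. Gil and P. Schicho, arXiv:2602.06962.

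[11] M. Chala, arXiv:2609.33448.

[12] P. Arnold and C. Zhai, hep-ph/9408276 and hep-ph/9410360.

[13] M. Nishimura and Y. Schröder, arXiv:1207.4042.

[14] M. Shifman, A. Vainshtein, M. Voloshin and V. Zakharov, Sov. J. Nucl. Phys. 30, 711 (1979); W. Buchmüller, K. Hamaguchi, O. Lebedev and M. Ratz, hep-th/0404168.

[15] E. Jenkins, A. Manohar and M. Trott, arXiv:1308.2627 and arXiv:1310.4838; R. Alonso, E. Jenkins, A. Manohar and M. Trott, arXiv:1312.2014.

[16] A. Gynther and M. Vepsäläinen, hep-ph/0510375 and hep-ph/0512177.

[17] A. Biekötter, L. Maskos and B. Pecjak, arXiv:2601.15901.
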